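\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
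\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Universality of the fiber-full scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonempty quasi-projective scheme $Y$ over $\ZZ$, we construct a cohomology table $\hh$ such that the entire fiber-full scheme $\Fib^{\hh}_{\OO^{\oplus 6}/\PP^3/\ZZ}$ is smooth and surjective over $Y$, with geometrically integral unirational fibers. Every coherent sheaf on $\PP^3$ with this table is a stable vector bundle of rank three. We prove the same universality for the fiber-full schemes of closed subschemes of $\PP^r$ when $r\ge 9$. Thus, over any infinite field, recognizing cohomology tables is at least as hard as solving arbitrary systems of integer polynomial equations, and the theorems of Macaulay, Hartshorne and Reeves--Stillman on Hilbert schemes have no analogue for fiber-full schemes. We also give an application to smooth polarized threefolds.
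\end{abstract}

\maketitle

\section{Introduction}

Three general theorems govern the Hilbert schemes of projective space. Macaulay \cite{Mac} decided which ones are nonempty, by a numerical criterion that does not depend on the field. Hartshorne \cite{H66} proved that they are connected. Reeves and Stillman \cite{RS} found a smooth point on each of them. These theorems hold even though, by Vakil's Murphy's law \cite{Va}, every singularity type occurs somewhere on a Hilbert scheme. This paper determines what becomes of them when one fixes the whole cohomology table in place of the Hilbert polynomial.

\medskip

All schemes below are locally Noetherian. Let $\hh=(h_0,h_1,\ldots)$ be a finite tuple of functions $\ZZ\to\mathbb N$, extended by zero when necessary, and let $f:\PP^r_T\to T$ be the projection. A coherent sheaf $\mathcal G$ on $\PP^r_T$ \emph{has table $\hh$} if
$$
R^if_*\left(\mathcal G(\nu)\right)\ \text{ is locally free of rank } h_i(\nu)\ \text{ for all } i\ge 0,\ \nu\in\ZZ .
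$$
Cid-Ruiz and Ramkumar \cite{CR} showed that the quotients with table $\hh$ of a fixed sheaf $\mathcal F$ are parametrized by a quasi-projective scheme, the \emph{fiber-full scheme} $\Fib^\hh_{\mathcal F/\PP^r/\ZZ}$. For $\mathcal F=\OO_{\PP^r}$ it is denoted by $\Fib^\hh_{\PP^r/\ZZ}$. The following instance of our construction shows how much a table can remember.

\begin{example}[Example \ref{ex_fano}]
The seven points and seven lines of the Fano plane give rise to an explicit table $\hh$. From \emph{any} coherent sheaf on $\PP^3_k$ with table $\hh$ one can recover a Fano configuration in a plane of $\PP^3_k$. Conversely, when $k$ is infinite, every such configuration arises in this way. Hence $\hh$ occurs over an infinite field exactly when the characteristic is two.
\end{example}

We call a morphism a \emph{unirational fibration} if it is smooth and surjective, and each fiber is geometrically integral and unirational over its residue field. Such a morphism is surjective on $k$-points for every infinite field $k$. It induces bijections on connected components and on irreducible components, and it preserves singularity types. Our main result is the following.

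\begin{headthm}[Theorem \ref{thm_quot}]\label{thmA}
Let $Y$ be a nonempty quasi-projective scheme over $\ZZ$. Then there exist a table $\hh$ and a unirational fibration
$$
\Fib^{\hh}_{\OO^{\oplus 6}/\PP^3/\ZZ}\;\longrightarrow\; Y .
$$
Over any field, every coherent sheaf on $\PP^3$ with table $\hh$ is a globally generated slope-stable vector bundle of rank three. Over an infinite field $k$, such a sheaf exists if and only if $Y(k)\neq\emptyset$.
\end{headthm}

The theorem describes the whole fiber-full scheme, with its scheme structure, over $\ZZ$. No component, open subset or characteristic is discarded. The same holds for closed subschemes.

\begin{headthm}[Theorem \ref{thm_hilb}]\label{thmB}
Let $Y$ be a nonempty quasi-projective scheme over $\ZZ$. Then there is a table $\hh$ such that, for every $r\ge 9$, there is a unirational fibration $\Fib^{\hh}_{\PP^r/\ZZ}\to Y$.
\end{headthm}

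Consequently, a criterion in the style of Macaulay for fiber-full schemes would have to detect rational points on arbitrary varieties. A fiber-full scheme can have any number of connected components, and it can be nonreduced at every point (see \S\ref{sub_examples}). The existence problem remains universal for smooth varieties.

\begin{headthm}[Theorem \ref{thm_smooth}]\label{thmC}
Let $Y$ be as above. There is a table $\hh$ with the following property. For every infinite field $k$ of characteristic different from two, $Y(k)\ne\emptyset$ if and only if some smooth projective threefold over $k$ carries an ample and globally generated line bundle $\mathcal L$ with $h^i(\mathcal L^{\otimes\nu})=h_i(\nu)$ for all $i$ and $\nu$.
\end{headthm}

The proofs rest on the isomorphism $\bigwedge^2\EE\cong\EE^\vee\otimes\det\EE$ for a bundle of rank three. By Serre duality, the function $h_3$ counts the sections of the twists of $\bigwedge^2\EE$, and so the table contains information that is \emph{quadratic} in $\EE$. We choose $h_1$ so that $\HH^1_*(\EE)$ breaks into small modules in distant degrees, one for each point and each line of a plane configuration. The function $h_3$ then sees the products of their annihilators, and these detect the incidences. The main difficulty is to exclude all other sheaves with the same table. We do this by adding a summand of length one to $\HH^1_*(\EE)$, which turns part of $h_3$ into a sharp upper bound for the number of generators of $\HH^0_*(\EE)$ (Theorem \ref{thm_rigid}).

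\medskip

The closest earlier results are the following.
\begin{itemize}
\item[--] Ballico and Bolondi \cite{BB} and Martin-Deschamps and Perrin \cite{MDP} related space curves with fixed cohomology to varieties of module structures. In particular, such loci are often reducible. Fumasoli \cite{Fu} proved connectedness for strata defined by lower bounds on cohomology. Tangent spaces of fiber-full schemes were computed in \cite{CR2}, and Cid-Ruiz \cite{C} recently used cohomological conditions to find disconnected Hilbert schemes on $\PP^2\times\PP^1$.

\item[--] Eisenbud and Schreyer \cite{ES} classified the cohomology tables of vector bundles on projective space \emph{up to a rational multiple}, and their answer does not depend on the field. An integral obstruction appears in \cite[Example 6.4]{ES2}. Theorem \ref{thmA} shows that the integral problem is universal on $\PP^3$, although by \cite{ES} some multiple of each of our tables occurs over every field.

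\item[--] We use the universality theorem of Mn\"ev \cite{Mn} in the form proved by Lafforgue \cite{La}. The strategy of transporting it to moduli spaces is due to Vakil \cite{Va}. It was applied by Payne \cite{Pa} to toric bundles of rank three and by Erman \cite{Er} to Hilbert function strata, in order to prescribe singularities. Cartwright \cite{Ca} used it for an existence problem in tropical geometry.
\end{itemize}

For $r\le 2$, the nonempty schemes $\Fib^\hh_{\PP^r}$ over a field are smooth Hilbert schemes \cite[\S 7]{CR}. We do not know whether Theorem \ref{thmB} holds for $3\le r\le 8$.

\medskip
\noindent{\bf Organization.}
Section \ref{sec_inc} contains preliminaries on smooth morphisms and incidence schemes. In Section \ref{sec_monads} we compute the table of a monad of rank three. In Section \ref{sec_table} we attach a table to a matroid, and in Section \ref{sec_class} we find all the sheaves with this table and prove Theorem \ref{thmA}. Section \ref{sec_sub} treats closed subschemes. Section \ref{sec_ex} gives examples and the proof of Theorem \ref{thmC}.

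\section{Elementary morphisms and incidence schemes}\label{sec_inc}

\subsection{Elementary morphisms}
In this subsection, all schemes are of finite type over $\ZZ$.

\begin{definition}
A morphism is \emph{elementary} if it is a finite composition of surjective morphisms $X'\to X$ each of which is, Zariski locally on $X$, the restriction of a projection $\PP^N_X\to X$ to an open subscheme.
\end{definition}

An elementary morphism is smooth and surjective, and its fibers are geometrically integral and rational.

\begin{lemma}\label{lem_criterion}
Let $X'\xrightarrow{\pi}X\xrightarrow{\varphi}Y$ be morphisms. Suppose that $\varphi\pi$ is elementary and that $X'(A)\to X(A)$ is surjective for every Artinian local ring $A$. Then $\varphi$ is a unirational fibration.
\end{lemma}
\begin{proof}
Let $A'\to A$ be a surjection of Artinian local rings, and let $x\in X(A)$ and $y\in Y(A')$ have the same image in $Y(A)$. Lift $x$ to $X'(A)$ and then, by smoothness of $\varphi\pi$, to a point of $X'(A')$ over $y$. The image of this point in $X(A')$ lifts $x$ and lies over $y$. So $\varphi$ is smooth by the infinitesimal criterion. Each fiber of $\varphi$ is the image of the corresponding fiber of $\varphi\pi$, which gives the remaining assertions.
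\end{proof}

\begin{lemma}\label{lem_open}
Let $X\to B$ be smooth with irreducible fibers, and let $X^\circ\subset X$ be an open subscheme that surjects onto $B$. Then every locally closed subscheme $X'\subset X$ containing $X^\circ$ as a subscheme is open.
\end{lemma}
\begin{proof}
Since $X\to B$ is flat with integral fibers, every associated point of $X$ is the generic point of a fiber, and so it lies in $X^\circ$. Write $X'$ as a closed subscheme of an open subscheme of $X$. Its ideal vanishes at all associated points, and hence it is zero.
\end{proof}

\subsection{Incidence schemes}
The following setup remains in force until the end of Section \ref{sec_class}.

\begin{setup}\label{setup_matroid}
Let $\mathsf M$ be a simple matroid of rank three. Number its flats of rank one and two by $1,\ldots,n$, and let $d_i\in\{1,2\}$ be the rank of the $i$-th flat. For $i\neq j$, set $\varepsilon_{ij}=1$ if $d_i=d_j=2$ or if one of the two flats contains the other. Otherwise set $\varepsilon_{ij}=0$.

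Let $V$ denote the free module of linear forms on $\PP^3$, over the base under consideration. Let $B$ be the locally closed subscheme of a product of Grassmannians over $\ZZ$ given by
$$
B(T)=\left\{(U_1,\ldots,U_n),\ U_i\subset V\;\middle|\;
\begin{array}{l}
V/U_i \text{ is locally free of rank } d_i,\\
V/(U_i+U_j)\text{ is locally free of rank }\varepsilon_{ij}\text{ for } i\ne j
\end{array}\right\}.
$$
\end{setup}

Thus $U_i$ cuts out a point or a line in $\PP^3_T$. Two of these are disjoint if $\varepsilon_{ij}=0$, and they meet in a section if $\varepsilon_{ij}=1$.

The \emph{realization scheme} $\mathcal R_{\mathsf M}$ parametrizes tuples of points of $\PP^2$ indexed by the elements of $\mathsf M$, such that the determinant of a triple is invertible when the triple is a basis and is zero otherwise.

\begin{theorem}[{Mn\"ev, Lafforgue \cite[Th\'eor\`eme I.14]{La}}]\label{thm_mnev}
Let $Y$ be an affine scheme of finite type over $\ZZ$. There exist a simple matroid $\mathsf M$ of rank three, an integer $N$ and an open subscheme $\mathcal C\subset Y\times\mathbb A^N$ surjecting onto $Y$, such that $\mathcal R_{\mathsf M}$ is a $\PGL_3$-torsor over $\mathcal C$.
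\end{theorem}

\begin{proposition}\label{prop_B}
For every quasi-projective scheme $Y$ over $\ZZ$, one can choose $\mathsf M$ so that there is a $\GL_4$-invariant elementary morphism $B\to Y$.
\end{proposition}
\begin{proof}
By Jouanolou's lemma \cite[Lemme 1.5]{Jo}, some torsor under a vector bundle on $Y$ is an affine scheme. So we may assume that $Y$ is affine, and we take $\mathsf M$ from Theorem \ref{thm_mnev}.

Consider a $T$-point of $B$. The three points that correspond to a basis of $\mathsf M$ span a plane $H\subset\PP^3_T$, and the sides of the triangle they form are lines of the configuration. Any other line of the configuration meets each side in a section. The sides have no common point, so locally on $T$ two of these three sections are disjoint. Hence the line lies in $H$. Every point of the configuration lies on one of the lines, so the points form a realization of $\mathsf M$ in $H$. Conversely, a realization of $\mathsf M$ in a plane determines a $T$-point of $B$, because two fiberwise distinct lines of a plane meet in a section.

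It follows that $B\cong(\mathcal R_{\mathsf M}\times\mathrm{Emb})/\PGL_3$, where $\mathrm{Emb}\subset\PP^{11}$ is the open subscheme of linear embeddings $\PP^2\to\PP^3$. The torsor $\mathcal R_{\mathsf M}\to\mathcal C$ is Zariski locally trivial, since its Severi--Brauer scheme has a section. So $B\to\mathcal C\to Y$ is elementary, and it is $\GL_4$-invariant by construction.
\end{proof}

\section{The cohomology table of a monad of rank three}\label{sec_monads}

In this section, we express the table of a bundle of rank three through two cokernels attached to a monad.

\begin{setup}
Let $A$ be a Noetherian local ring with residue field $k$. Let $R=A[x_0,\ldots,x_3]$, $V=R_1$ and $\mm=(x_0,\ldots,x_3)$. All $R$-modules are graded, all maps have degree zero, and free modules have finite rank. If the graded pieces of $N$ are free $A$-modules of finite rank, we write $[N]=\sum_\nu\rank(N_\nu)z^\nu$. The coefficient of $z^\nu$ in a series $s$ is denoted by $s_\nu$. We set $\HH^i_*(\EE)=\bigoplus_\nu\HH^i(\PP^3_A,\EE(\nu))$.
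\end{setup}

\begin{remark}\label{rem_facts}
We use the following known facts.
\begin{enumerate}[(i)]
\item A sheaf on $\PP^r_T$ with table $\hh$ is $T$-flat, and the higher direct images of its twists commute with arbitrary base change \cite[Proposition 3.1]{CR}.
\item If $\mathcal G$ is coherent and $T$-flat, the morphisms $T'\to T$ such that $\mathcal G_{T'}$ has table $\hh$ are those that factor through a certain locally closed subscheme of $T$ \cite[Theorem 3.3]{CR}.
\item A coherent sheaf $\mathcal G$ on $\PP^3_k$ with $\HH^i(\mathcal G(\nu))=0$ for $i<3$ and $\nu\ll0$ is locally free. This follows from Serre duality.
\item Let $\mathcal A,\mathcal B$ be bundles on $\PP^3_k$ whose ranks differ by at least three, with $\mathcal A^\vee\otimes\mathcal B$ globally generated. Then a general map $\mathcal A\to\mathcal B$ has maximal rank at every point, because the matrices of smaller rank have codimension at least four.
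\end{enumerate}
\end{remark}

\subsection{A quadratic construction}
For maps $b:W\to G$ and $b':W'\to G'$ of finitely generated $R$-modules, with $G$ and $G'$ free, define
\begin{align*}
D(b)&=\Coker\big(\textstyle\bigwedge^2W\to W\otimes G\big), & y\wedge y'&\mapsto y\otimes b(y')-y'\otimes b(y),\\
D(b,b')&=\Coker\big(W\otimes W'\to (W\otimes G')\oplus (W'\otimes G)\big), & y\otimes y'&\mapsto \big(y\otimes b'(y'),\,-y'\otimes b(y)\big).
\end{align*}
For an ideal $I$, we also write $I$ for the inclusion $I\to R$. Let $\kappa:V\otimes_AR(-1)\to R$ be the multiplication map.

\begin{lemma}\label{lem_D}
The following statements hold:
\begin{enumerate}[\rm (i)]
\item If $K\subset\Ker(b)$ is a submodule and $\bar b:W/K\to G$ is the induced map, then there is an exact sequence $K\otimes\Coker(b)\to D(b)\to D(\bar b)\to0$.
\item $D(b\oplus b')=D(b)\oplus D(b')\oplus D(b,b')$, and $D(b,b')$ is additive in each argument. If $G'=0$, then $D(b')=0$ and $D(b,b')=W'\otimes\Coker(b)$.
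\item For ideals $I,I'$, we have $D(I)=I$ and $D(I,I')=(I\oplus I')/\{(g,-g)\mid g\in II'\}$.
\item $D(\kappa)=\mm$, and there is an exact sequence
$$
0\to W/\mm\Ker(b)\to D(\kappa,b)\to V\otimes_A\Coker(b)(-1)\to0 .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The kernel of the surjection $D(b)\to D(\bar b)$ is the image of $K\otimes G$. For $\gamma\in K$ and $y\in W$, the element $\gamma\otimes b(y)$ is the image of $\gamma\wedge y$, so it vanishes in $D(b)$.

Parts (ii) and (iii) follow from the definitions.

(iv) The first claim follows from the Koszul complex. The module $D(\kappa,b)$ is the quotient of $(V\otimes_A G(-1))\oplus W$ by the elements $\left(\sum x_s\otimes b(y_s),-\sum x_sy_s\right)$ with $y_0,\ldots,y_3\in W$. Its quotient by the image of $W$ is $V\otimes_A\Coker(b)(-1)$. The first component of such an element vanishes exactly when all the $y_s$ lie in $\Ker(b)$. So the kernel of $W\to D(\kappa,b)$ is $\mm\Ker(b)$.
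\end{proof}

\subsection{Monads}
A \emph{monad} is a complex of free $R$-modules $P\xrightarrow{\alpha}F\xrightarrow{\beta}G$ such that, on $\PP^3_A$, the map $\alpha$ is the inclusion of a subbundle and $\beta$ is surjective. Its middle cohomology sheaf $\EE$ is a vector bundle. We always use the notation
$$
Z=\Ker(\beta),\qquad \Gamma=Z/\alpha(P),\qquad M=\Coker(\beta),\qquad D=D\big(F/\alpha(P)\to G\big).
$$
The long exact sequences in cohomology give $\HH^0_*(\EE)=\Gamma$, $\HH^1_*(\EE)=M$, and exact sequences
\begin{equation}\label{eq_top}
\begin{gathered}
0\to\HH^3_*(\widetilde Z)\to\HH^3_*(\widetilde F)\to\HH^3_*(\widetilde G)\to0,\\
0\to\HH^2_*(\EE)\to\HH^3_*(\widetilde P)\to\HH^3_*(\widetilde Z)\to\HH^3_*(\EE)\to0 .
\end{gathered}
\end{equation}
The next lemma is Horrocks' construction (see \cite{Ho,BH}) carried out over a local base.

\begin{lemma}\label{lem_horrocks}
Let $\EE$ be a vector bundle on $\PP^3_A$ with table $\hh$. Then $\HH^1(\EE^\vee(\nu))$ is free of rank $h_2(-\nu-4)$. Given surjections $P^\vee\to\HH^1_*(\EE^\vee)$ and $G\to\HH^1_*(\EE)$ with $P$ and $G$ free, $\EE$ is the cohomology of a monad $P\to F\to G$ in which $\IM(\beta)$ is the kernel of the second surjection.
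\end{lemma}
\begin{proof}
By duality on $\PP^3_A$, the module $\HH^i(\EE^\vee(\nu))$ is dual to the free module $\HH^{3-i}(\EE(-\nu-4))$. This gives the first claim, and it shows that the cohomology of $\EE^\vee$ also commutes with base change.

The first surjection defines an extension $0\to\widetilde P\to\mathcal N\to\EE\to0$ with $\HH^1_*(\mathcal N_k^\vee)=0$, and so $\HH^2_*(\mathcal N_k)=0$. Since $\HH^1_*(\mathcal N)=\HH^1_*(\EE)$, the second surjection defines an extension $0\to\mathcal N\to\mathcal F\to\widetilde G\to0$ with $\HH^1_*(\mathcal F_k)=\HH^2_*(\mathcal F_k)=0$. By Horrocks' splitting criterion, $\mathcal F_k$ is a sum of line bundles. As $\HH^1_*(\mathcal F_k)=0$, the sections of its twists lift to $\mathcal F$. Hence $\mathcal F=\widetilde F$ for a free module $F$.
\end{proof}

For a monad, set
$$
c=([F]-[G]-[P])/[R]\in\ZZ[z,z^{-1}]\qquad\text{and}\qquad e=-c'(1),
$$
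so that $\det\EE\cong\OO(e)$. When $A$ is a field, we also set
$$
\mu=[M]\qquad\text{and}\qquad \delta=[D]-[\Sym^2G].
$$

\begin{theorem}\label{thm_monad}
Suppose that the cohomology $\EE$ of a monad has rank three.
\begin{enumerate}[\rm (i)]
\item All the modules $\HH^i_*(\EE)$ are $A$-flat if and only if $M$ and $D$ are $A$-flat.
\item If $A$ is a field, then $[\Gamma]=c\,[R]+\mu$ and
$$
\sum_\nu h^3(\EE(-\nu-e-4))\,z^\nu=\big[\HH^0_*(\textstyle\bigwedge^2\EE)\big]=\tfrac12\big(c(z)^2-c(z^2)\big)[R]+\delta .
$$
In particular, the table of $\EE$ and the triple $(c,\mu,\delta)$ determine each other.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the exterior square of the monad, placed in degrees $-2,\ldots,2$:
$$
K^\bullet:\quad \Div^2P\to P\otimes F\to\textstyle\bigwedge^2F\oplus(P\otimes G)\to F\otimes G\to\Sym^2G .
$$
Here $\Div^2$ is the divided square, and the differentials are
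\begin{gather*}
p^{(2)}\mapsto p\otimes\alpha p,\qquad p\otimes y\mapsto(\alpha p\wedge y,\ p\otimes\beta y),\\
(y\wedge y',\ p\otimes g)\mapsto y\otimes\beta y'-y'\otimes\beta y-\alpha p\otimes g,\qquad y\otimes g\mapsto\beta y\cdot g .
\end{gather*}
Notice that $\Coker(K^0\to K^1)=D$.

Locally on $\PP^3_A$ we have $\widetilde F=\widetilde P\oplus\EE\oplus\widetilde G$. There $\widetilde K^\bullet$ is the direct sum of $\bigwedge^2\EE$, of contractible complexes coming from the mixed terms, and of the short exact sequences
$$
\Div^2\widetilde P\to\widetilde P^{\otimes2}\to\textstyle\bigwedge^2\widetilde P\qquad\text{and}\qquad\bigwedge^2\widetilde G\to\widetilde G^{\otimes2}\to\Sym^2\widetilde G .
$$
This holds in every characteristic, and it persists after tensoring with an $A$-module $L$. The terms of $\widetilde K^\bullet\otimes_AL$ have no $\HH^1_*$ or $\HH^2_*$, and their $\HH^3_*$ occurs in total degree at least one. So the hypercohomology spectral sequence, the isomorphism $\bigwedge^2\EE\cong\EE^\vee(e)$ and duality give
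\begin{equation}\label{eq_functor}
\HH^0(K^\bullet\otimes_AL)_\nu\;\cong\;\HH^0\big((\textstyle\bigwedge^2\EE)(\nu)\otimes_AL\big)\;\cong\;\Hom_A\big(\HH^3(\EE(-\nu-e-4)),L\big),
\end{equation}
functorially in $L$.

(i) The functor $L\mapsto\HH^0(K^\bullet\otimes_AL)$ is right exact if and only if $L\mapsto\HH^1(K^\bullet\otimes_AL)$ is left exact. By \cite[Proposition III.12.4]{H77}, this happens if and only if $D$ is flat. By \eqref{eq_functor}, it also happens if and only if $\HH^3_*(\EE)$ is flat. In that case $\HH^2_*(\EE)$ is flat by \eqref{eq_top}. Finally, if $M$ is flat, then $Z$ is flat and commutes with base change. Then $\Gamma$ is flat because $\alpha\otimes k$ is injective.

(ii) The formula for $[\Gamma]$ holds because $\alpha$ is injective. The same spectral sequence shows that $K^\bullet$ is exact in negative degrees. Therefore
$$
[\HH^0(K^\bullet)]=[K^{-2}]-[K^{-1}]+[K^0]-[K^1]+[D]=\sum_i(-1)^i[K^i]+\delta .
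$$
If $N$ is free with $[N]=s(z)[R]$, then $[\bigwedge^2N]=\frac12(s(z)^2-s(z^2))[R]$, while $\Sym^2N$ and $\Div^2N$ both have series $\frac12(s(z)^2+s(z^2))[R]$. Substituting gives the stated formula. For the last claim, note that $c$ determines $\chi(\EE(\nu))$, so $h^2$ can be recovered from the other three functions.
\end{proof}

\section{Construction of a table from a matroid}\label{sec_table}

In this section, we construct bundles of rank three over the points of $B$ and compute their table. We assume that $B$ is nonempty.

For $(U_i)\in B(A)$, set $J_i=(U_i)+\mm^2\subset R$. In suitable coordinates, $J_i$ is $(x_0,x_1,x_2,x_3^2)$ when $d_i=1$, and it is $(x_0,x_1)+(x_2,x_3)^2$ when $d_i=2$. So $J_i$ has a minimal presentation $P_i\to F_i\to J_i\to0$ with
$$
\begin{array}{lll}
F_i=R(-1)^3\oplus R(-2), & P_i=R(-2)^3\oplus R(-3)^3 &\text{ if } d_i=1,\\[2pt]
F_i=R(-1)^2\oplus R(-2)^3,\quad & P_i=R(-2)\oplus R(-3)^8 &\text{ if } d_i=2 .
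\end{array}
$$

\begin{setup}\label{setup_numbers}
Choose positive multiples of four $u_1<\cdots<u_n$ such that the sums $u_i+u_j$ with $i\le j$ are distinct, for instance $u_i=2^{i+1}$. Set $w=2u_n+4$ and $\ell=9n+3$. Define
\begin{align*}
G^\circ&=\textstyle\bigoplus_iR(-u_i)\oplus R(-w),\\
F^\circ&=R^\ell\oplus\textstyle\bigoplus_iF_i(-u_i)\oplus \big(V\otimes_A R(-w-1)\big),\\
P^\circ&=\textstyle\bigoplus_iP_i(-u_i)\oplus R(-2w)^p,
\end{align*}
where $p$ is determined by $\rank F^\circ-\rank G^\circ-\rank P^\circ=3$. Note that $p\ge 4n+3$. For $(U_i)\in B(A)$, set
$$
J=\textstyle\bigoplus_iJ_i(-u_i)\oplus\mm(-w)\;\subset\; G^\circ .
$$
\end{setup}

Let $i\ne j$. Since $V/U_i$, $V/U_j$ and $V/(U_i+U_j)$ are free, some basis of $V$ contains bases of both $U_i$ and $U_j$. In these coordinates $J_i$, $J_j$ and $J_iJ_j$ are monomial ideals that depend only on $d_i$, $d_j$ and $\varepsilon_{ij}$. Moreover,
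\begin{equation}\label{eq_cubic}
\mm^4\subset J_iJ_j\qquad\text{and}\qquad (R/J_iJ_j)_3=\Sym^3\big(V/(U_i+U_j)\big).
\end{equation}
So $\theta_{ij}:=[R/J_iJ_j]-[R/J_i]-[R/J_j]$ is a polynomial of degree at most three that depends only on $\mathsf M$. Its coefficient of $z^3$ is $\varepsilon_{ij}$. We now define the polynomials
\begin{equation}\label{eq_triple}
\begin{gathered}
c^\circ=([F^\circ]-[G^\circ]-[P^\circ])/[R],\qquad \lambda=\sum_iz^{u_i}(1+d_iz),\qquad \mu^\circ=\lambda+z^w,\\
\delta^\circ=\ell\mu^\circ-\sum_iz^{2u_i}(1+d_iz)+\sum_{i<j}z^{u_i+u_j}\theta_{ij}+z^w(4z-1)\lambda-z^{2w}.
\end{gathered}
\end{equation}
By the choice of the $u_i$ and of $w$, we have
\begin{align}
\delta^\circ_{w+j}&=4\lambda_{j-1}-\lambda_j &&\text{for } 0<j<w,\label{eq_test1}\\
-c^\circ_{u_i+3}&=5d_i-2&&\text{for } 1\le i\le n,\label{eq_test2}\\
\delta^\circ_{u_i+u_j+3}&=\varepsilon_{ij}&&\text{for } i<j.\label{eq_test3}
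\end{align}

\begin{definition}
Let $Q$ be a free $R$-module. A monad $P^\circ\oplus Q\xrightarrow{\alpha}F^\circ\oplus Q\xrightarrow{\beta}G^\circ$ is \emph{adapted} to $(U_i)\in B(A)$ if $\IM(\beta)=J$. An adapted monad is \emph{standard} if
\begin{enumerate}[(a)]
\item the component $Q\to Q$ of $\alpha$ is invertible, and
\item $(\Gamma/\mm\Gamma)_j=0$ for $0<j<w$.
\end{enumerate}
\end{definition}

Let $\beta^\circ:F^\circ\to G^\circ$ be the direct sum of $R^\ell\to0$, the maps $F_i(-u_i)\to R(-u_i)$ and $\kappa(-w)$. Its kernel is
$$
Z^\circ=R^\ell\oplus Z'\oplus Z'' .
$$
Here $Z'$ is the image of $\bigoplus_iP_i(-u_i)$, and $Z''=\Ker(\kappa)(-w)$ is generated in degree $w+2$.

\begin{lemma}\label{lem_exist}
Let $A=k$ be an algebraically closed field. For every $Q$ and every point of $B(k)$, there is a standard monad adapted to that point.
\end{lemma}
\begin{proof}
We can add the identity of $Q$ afterwards, so assume that $Q=0$. Take $\beta=\beta^\circ$. Condition (b) is open in $\alpha\in\Hom(P^\circ,Z^\circ)_0$, and it holds when $\alpha(P^\circ)=Z'$. Being the inclusion of a subbundle is also an open condition, so it suffices to find one $\alpha$ with this property.

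Let $P'=\bigoplus_iP_i(-u_i)$. Since $\ell\ge\rank P'+3$, Remark \ref{rem_facts}(iv) gives a subbundle $\widetilde{P'}\subset\OO^\ell\subset\widetilde{Z^\circ}$. The quotient $\widetilde{Z^\circ}/\widetilde{P'}$ has rank $p+3$, and its twist by $2w$ is globally generated. By the same remark, it contains $\OO(-2w)^p$ as a subbundle. This inclusion lifts to $\widetilde{Z^\circ}$ because $\HH^1_*(\widetilde{P'})=0$.
\end{proof}

\begin{proposition}\label{prop_standard}
Let $\EE$ be the cohomology of a standard monad over $A$. Then all the modules $\HH^i_*(\EE)$ are $A$-flat, and the triple of $\EE_k$ is $(c^\circ,\mu^\circ,\delta^\circ)$.
\end{proposition}
\begin{proof}
By (a), we can split off a trivial complex $Q\to Q$, so we assume that $Q=0$. For degree reasons $\beta(R^\ell)=0$, and the remaining summands of $F^\circ$ form a minimal free cover of $J$. After an automorphism of $F^\circ$, we may thus assume that $\beta=\beta^\circ$.

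The three summands of $Z^\circ/\mm^2Z^\circ$ are concentrated in the disjoint ranges of degrees $[0,1]$, $[u_1+2,u_n+4]$ and $[w+2,w+3]$. The generators of $P^\circ$ have degree $2w$ or a degree in the middle range. So the image of $P^\circ$ in $Z^\circ/\mm^2Z^\circ$ lies in the middle summand. By (b) and Nakayama's lemma, it equals that summand. In other words,
$$
\alpha(P^\circ)+\mm^2Z^\circ=Z'+\mm^2Z^\circ .
$$
The module $M=G^\circ/J$ is killed by $\mm^2$. Hence $\alpha(P^\circ)\otimes M$ and $Z'\otimes M$ have the same image in $Z^\circ\otimes M$, and Lemma \ref{lem_D}(i) gives $D=D(F^\circ/Z'\to G^\circ)$.

The map $F^\circ/Z'\to G^\circ$ is the direct sum of $R^\ell\to0$, the inclusions $J_i(-u_i)\subset R(-u_i)$ and $\kappa(-w)$. By Lemma \ref{lem_D}, we obtain
$$
D\cong M^\ell\oplus\bigoplus_iJ_i(-2u_i)\oplus\bigoplus_{i<j}D(J_i,J_j)(-u_i-u_j)\oplus\bigoplus_iD(\kappa,J_i)(-w-u_i)\oplus\mm(-2w),
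$$
together with exact sequences
\begin{gather*}
0\to J_j\to D(J_i,J_j)\to J_i/J_iJ_j\to0,\\
0\to J_i\to D(\kappa,J_i)\to V\otimes_A(R/J_i)(-1)\to0 .
\end{gather*}
The outer terms have monomial bases in suitable coordinates. So $D$ is flat, and so is $M$. Comparing the summands of $D$ with those of $\Sym^2G^\circ$ gives $[D]-[\Sym^2G^\circ]=\delta^\circ$. The result now follows from Theorem \ref{thm_monad}.
\end{proof}

\begin{definition}
We denote by $\hh^{\mathsf M}=(h_0,\ldots,h_3)$ the common table of the bundles defined by standard monads. It is given explicitly by \eqref{eq_triple} and Theorem \ref{thm_monad}(ii).
\end{definition}

\section{Classification of the sheaves with the prescribed table}\label{sec_class}

We now show that the numerical data $\hh^{\mathsf M}$ force the structure from which they were computed.

\begin{theorem}\label{thm_rigid}
Let $\EE$ be a coherent sheaf on $\PP^3_A$ with table $\hh^{\mathsf M}$. Then $\EE$ is a vector bundle of rank three, and $\EE_k$ is slope-stable. Let $U_i\subset V$ be the module of linear forms that annihilate $\HH^1(\EE(u_i))$. Then $(U_i)\in B(A)$ and $\HH^1_*(\EE)\cong G^\circ/J$.
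\end{theorem}
\begin{proof}
Since $\hh^{\mathsf M}$ is the table of a bundle of rank three, Remark \ref{rem_facts}(i) and (iii) show that $\EE$ is such a bundle. By Theorem \ref{thm_monad}, every monad for $\EE_k$ has the triple $(c^\circ,\mu^\circ,\delta^\circ)$. These polynomials involve no negative powers of $z$. Hence $\HH^0_*(\EE_k)$ and $\HH^0_*(\bigwedge^2\EE_k)$ vanish in negative degrees, and every subsheaf of $\EE_k$ of rank one or two has $c_1\le0$. On the other hand,
$$
c_1(\EE_k)=e=\sum_i\big((2d_i+1)u_i+8d_i+2\big)+2wp-3w-4>0 .
$$
So $\EE_k$ is stable. The rest of the proof has three steps. In the first two we assume that $A=k$, and we use Lemma \ref{lem_horrocks} to fix a monad $P\to F\to G$ for $\EE$ in which $G\to M$ is a minimal free cover.

\medskip
\emph{Step 1: $(\Gamma/\mm\Gamma)_j=0$ for $0<j<w$.}

For degree reasons, $M=M'\oplus k(-w)$ with $[M']=\lambda$. Accordingly, $G=G'\oplus R(-w)$ and $\IM(\beta)=J'\oplus\mm(-w)$, where $J'$ is generated in degrees at most $u_n+2$. Let $F'\subset F$ and $P'\subset P$ be the free summands generated by the elements of degree less than $w$. Then $\alpha(P')\subset F'$ and $\beta(F')=J'$. We can therefore choose a complement of $F'$ that maps onto $\mm(-w)$, and split off from it a minimal cover of $\mm(-w)$. This gives
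$$
F=F'\oplus\big(V\otimes_k R(-w-1)\big)\oplus F'',\qquad \beta=\beta|_{F'}\oplus\kappa(-w)\oplus0,\qquad P=P'\oplus P'' .
$$
The part of $c^\circ$ in degrees $w,\ldots,2w-1$ is $4z^{w+1}-z^w$. Thus $F''$ and $P''$ have the same number of generators in each degree less than $2w$. As $M$ lives in positive degrees,
\begin{equation}\label{eq_ghost}
\dim(F''\otimes M)_\nu=\dim(P''\otimes M)_\nu\qquad\text{for }\nu<2w .
\end{equation}

Let $b':F'/\alpha(P')\to G'$ and $b:F/\alpha(P')\to G$ be the induced maps. Lemma \ref{lem_D} gives an exact sequence $P''\otimes M\to D(b)\to D\to0$ and a decomposition
$$
D(b)=D(b')\oplus D(\kappa,b')(-w)\oplus\mm(-2w)\oplus(F''\otimes M).
$$
We also have $\Sym^2G=\Sym^2G'\oplus G'(-w)\oplus R(-2w)$. Take $\nu=w+j$ with $0<j<w$. Using \eqref{eq_ghost}, we obtain
$$
\delta^\circ_\nu\;\ge\;\big(\dim D(b')_\nu-\dim(\Sym^2G')_\nu\big)+\big(\dim D(\kappa,b')_j-\dim G'_j\big).
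$$
The cokernel of the natural map $D(b')\to\Sym^2G'$ is $\Sym^2M'$, which vanishes in degrees greater than $2u_n+2$. So the first difference is nonnegative. The module $\Ker(b')$ agrees with $\Gamma$ in degrees less than $w$, and $\Coker(b')=M'$. By Lemma \ref{lem_D}(iv), the second difference equals
$$
\dim(\Gamma/\mm\Gamma)_j+4\lambda_{j-1}-\lambda_j .
$$
Comparing with \eqref{eq_test1} proves the claim.

\medskip
\emph{Step 2: the multiplication $V\otimes M_{u_i}\to M_{u_i+1}$ is surjective for each $i$.}

Let $j=u_i+3$. Since $M_{u_i+2}=M_{u_i+3}=0$, the Koszul complex shows that $\Tor_0^R(M,k)_j=\Tor_1^R(M,k)_j=0$ and
$$
\Tor_2^R(M,k)_j=\Coker\big(\textstyle\bigwedge^3V\otimes M_{u_i}\to\bigwedge^2V\otimes M_{u_i+1}\big).
$$
In particular, $G$ has no generator of degree $j$. From the sequence $0\to Z\to F\to\IM(\beta)\to0$ we get
$$
\dim(Z/\mm Z)_j=\dim\Tor_2^R(M,k)_j+\dim(F/\mm F)_j .
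$$
By Step 1, the map $(P/\mm P)_j\to(Z/\mm Z)_j$ is surjective. Together with \eqref{eq_test2}, this gives
$$
\dim\Tor_2^R(M,k)_j\;\le\;\dim(P/\mm P)_j-\dim(F/\mm F)_j\;=\;-c^\circ_j\;=\;5d_i-2 .
$$
If the multiplication is zero, the left-hand side equals $6d_i$. If $d_i=2$ and the multiplication has rank one, the Koszul map above has rank three, so the left-hand side equals $9$. Both cases contradict the inequality.

\medskip
\emph{Step 3: the incidence relations hold over $A$.}

We return to an arbitrary $A$. The modules $\Gamma=\HH^0_*(\EE)$ and $M=\HH^1_*(\EE)$ commute with base change, so the conclusions of Steps 1 and 2 hold over $A$ by Nakayama's lemma. Hence $V/U_i\cong M_{u_i+1}$ is free of rank $d_i$. Define $J_i$ and $J$ from the $U_i$ by the formulas of Section \ref{sec_table}. Then $M\cong G^\circ/J$, and \eqref{eq_cubic} is still valid.

By Lemma \ref{lem_horrocks}, there is a monad $P\to F\to G^\circ$ for $\EE$ with $\IM(\beta)=J$. Its module $D$ is flat by Theorem \ref{thm_monad}(i). Lemma \ref{lem_D}(i) gives an exact sequence
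$$
\Gamma\otimes M\to D\to D(J\to G^\circ)\to0 .
$$
Fix $i<j$, and let $\nu=u_i+u_j+3<w$. In degrees less than $w$, the module $\Gamma$ is generated by $\Gamma_0$. Also, $M$ lives in positive degrees, and $M_\nu=0$ because $\nu\equiv3\pmod 4$. Therefore $(\Gamma\otimes M)_\nu=0$ and $D_\nu=D(J\to G^\circ)_\nu$.

Let $N=V/(U_i+U_j)$. By Lemma \ref{lem_D}(ii), (iii) and \eqref{eq_cubic}, the free $A$-module $D_\nu$ has the direct summand
$$
D(J_i,J_j)_3\cong R_3\oplus\Sym^3N .
$$
So $\Sym^3N$ is free. For every other pair $s\le t$, the integer $\nu-u_s-u_t$ is negative or at least seven. The corresponding summand of $D_\nu$ is then isomorphic to $R_{\nu-u_s-u_t}$, as is the corresponding summand of $(\Sym^2G^\circ)_\nu$. The summands that involve $R(-w)$ vanish in degree $\nu$. By \eqref{eq_test3}, it follows that
$$
\rank\Sym^3N=\delta^\circ_\nu=\varepsilon_{ij}.
$$
If $\varepsilon_{ij}=0$, then $N=0$ by Nakayama's lemma. If $\varepsilon_{ij}=1$, then $N$ is cyclic, and so $N\cong\Sym^3N$ is free of rank one. Thus $(U_i)\in B(A)$.
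\end{proof}

Now let $\EE$ be a sheaf with table $\hh^{\mathsf M}$ on $\PP^3_T$, for any scheme $T$. Let $U_i$ be the kernel of
$$
V\to\mathcal Hom\big(R^1f_*\EE(u_i),\,R^1f_*\EE(u_i+1)\big).
$$
Applying Theorem \ref{thm_rigid} to the local rings of $T$, we see that $(U_i)$ defines a morphism
$$
\psi_\EE:T\to B .
$$
It depends only on the isomorphism class of $\EE$, and it is compatible with base change and with the action of $\GL_4$.

\begin{theorem}\label{thm_family}
There exist a scheme $\WW$ and a bundle $\EE_\WW$ on $\PP^3_\WW$ with table $\hh^{\mathsf M}$ such that:
\begin{enumerate}[\rm (i)]
\item The morphism $\psi_{\EE_\WW}:\WW\to B$ is elementary.
\item For every Noetherian local ring $A$, each sheaf on $\PP^3_A$ with table $\hh^{\mathsf M}$ is isomorphic to the pull-back of $\EE_\WW$ along an $A$-point of $\WW$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Q$ be the free module whose dual has $h_2(-\nu-4)$ generators of degree $\nu$ for each $\nu$. Over $B$, the graded pieces of the universal module $J$ are locally free and commute with base change. So the surjections $\beta:F^\circ\oplus Q\to J$ form an open subscheme $\WW_1$ of a vector bundle over $B$. Over $\WW_1$, the graded pieces of $Z=\Ker(\beta)$ are locally free and commute with base change. So the maps $\alpha:P^\circ\oplus Q\to Z$ that define a monad form an open subscheme $\WW_2$ of a vector bundle over $\WW_1$.

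The scheme $\WW_2$ parametrizes adapted monads. The standard ones form an open subscheme $\WW^\circ$, which surjects onto $B$ by Lemma \ref{lem_exist}. In particular, $\WW_2\to B$ is smooth with irreducible fibers.

Let $\WW\subset\WW_2$ be the locally closed subscheme over which the cohomology of the universal monad has table $\hh^{\mathsf M}$ (Remark \ref{rem_facts}(ii)), and let $\EE_\WW$ be this cohomology. By Proposition \ref{prop_standard}, $\WW$ contains $\WW^\circ$ as a subscheme. Thus $\WW$ is open in $\WW_2$ by Lemma \ref{lem_open}. Factoring $\WW\to B$ through the open image of $\WW$ in $\WW_1$ shows that it is elementary. This morphism equals $\psi_{\EE_\WW}$, because $\HH^1_*$ of an adapted monad is $G^\circ/J$. This proves (i).

For (ii), let $\EE$ be a sheaf on $\PP^3_A$ with table $\hh^{\mathsf M}$. Theorem \ref{thm_rigid} gives a point of $B(A)$ and a surjection $G^\circ\to\HH^1_*(\EE)$ with kernel $J$. By the choice of $Q$, there is a surjection $(P^\circ\oplus Q)^\vee\to\HH^1_*(\EE^\vee)$. Lemma \ref{lem_horrocks} yields a monad $P^\circ\oplus Q\to F\to G^\circ$ for $\EE$ with $\IM(\beta)=J$. Its polynomial $c$ equals $c^\circ$, so $F\cong F^\circ\oplus Q$. This monad is an $A$-point of $\WW_2$, and it factors through $\WW$ because $\EE$ has table $\hh^{\mathsf M}$.
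\end{proof}

From now on, fix $m\ge0$ such that $h_i(m-i)=0$ for all $i>0$. Every sheaf with table $\hh^{\mathsf M}$ is then $m$-regular. We write $\hh^{\mathsf M}(a)$ for the table $\big(\nu\mapsto h_i(\nu+a)\big)_i$.

\begin{theorem}\label{thm_quot}
Let $Y$ be a nonempty quasi-projective scheme over $\ZZ$. Choose $\mathsf M$ as in Proposition \ref{prop_B}, and let $\hh=\hh^{\mathsf M}(m)$. Then there is a unirational fibration $\Fib^\hh_{\OO^{\oplus6}/\PP^3/\ZZ}\to Y$. Over any field, every coherent sheaf on $\PP^3$ with table $\hh$ is a globally generated slope-stable bundle of rank three. Over an infinite field $k$, such a sheaf exists if and only if $Y(k)\ne\emptyset$.
\end{theorem}
\begin{proof}
Let $X=\Fib^\hh_{\OO^{\oplus6}/\PP^3/\ZZ}$, and let $\mathcal G$ be the universal quotient. Define $\varphi:X\to Y$ as the composition of $\psi_{\mathcal G(-m)}$ with $B\to Y$.

The surjections $\OO^{\oplus6}\to\EE_\WW(m)$ form an open subscheme $X'$ of a vector bundle over $\WW$. It surjects onto $\WW$ by Remark \ref{rem_facts}(iv). The tautological quotient defines a morphism $\pi:X'\to X$, and $\varphi\pi$ is the elementary morphism $X'\to\WW\to B\to Y$. By Theorem \ref{thm_family}(ii), $\pi$ is surjective on points with values in Artinian local rings. So $\varphi$ is a unirational fibration by Lemma \ref{lem_criterion}.

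The second assertion follows from Theorem \ref{thm_rigid} and the choice of $m$. Finally, a sheaf over $k$ with table $\hh$ gives a point of $B(k)$, and hence of $Y(k)$. Conversely, a point of $Y(k)$ lifts to $\WW(k)$ when $k$ is infinite.
\end{proof}

\section{Fiber-full schemes of closed subschemes}\label{sec_sub}

In this section, we pass from bundles to subschemes by thickening a linear space. Let $a=2m+2$, and define $\widehat\hh=(\widehat h_0,\ldots,\widehat h_3)$ by
$$
\widehat h_i(\nu)=h^i(\PP^3,\OO(\nu))+h_i(\nu+a).
$$

\begin{lemma}\label{lem_thick}
Let $r\ge3$, and let $X\subset\PP^r_T$ be a closed subscheme. The following two conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\OO_X$ has table $\widehat\hh$.
\item $X$ contains a family $\Lambda$ of three-dimensional linear subspaces such that the ideal $\II=\II_\Lambda/\II_X$ satisfies $\II^2=0$ and has table $\hh^{\mathsf M}(a)$.
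\end{enumerate}
Moreover, under (1), there is a canonical choice of $\Lambda$ that commutes with base change, and any $\Lambda$ as in (2) coincides with it.
\end{lemma}
\begin{proof}
Suppose first that $X$ has three-dimensional fibers and contains a family $\Lambda$ of linear spaces of dimension three. The map $f_*\OO_X(\nu)\to f_*\OO_\Lambda(\nu)$ is surjective, and $R^if_*\OO_\Lambda(\nu)=0$ for $i=1,2$. So we have short exact sequences
\begin{equation}\label{eq_thick}
0\to R^if_*\II(\nu)\to R^if_*\OO_X(\nu)\to R^if_*\OO_\Lambda(\nu)\to0
\end{equation}
for all $i$ and $\nu$. This proves (2) $\Rightarrow$ (1).

Assume (1). Let $S=\OO_T[y_0,\ldots,y_r]$, and consider the graded $S$-module
$$
\Omega=\bigoplus_\nu\big(R^3f_*\OO_X(-\nu)\big)^\vee .
$$
Its graded pieces are locally free and commute with base change. Since $a-5\ge m-3$, we have $h_3(a-4)=h_3(a-5)=0$. Thus $\Omega_4$ has rank one and $\Omega_5$ has rank four. Let $\sigma$ be a local generator of $\Omega_4$.

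For $t\in T$, the fiber $X_t$ has dimension three, and $\Omega\otimes k(t)=\HH^0_*(\omega_{X_t})$. The dualizing sheaf $\omega_{X_t}$ is pure of dimension three, so the cyclic module generated by $\sigma$ on this fiber has Krull dimension four. Its component of degree five has dimension at most four. Therefore this module is a shift of a polynomial ring in four variables.

It follows that $S_1\to\mathcal Hom(\Omega_4,\Omega_5)$ is surjective. Its kernel generates the ideal $I_\Lambda$ of a family $\Lambda$ of three-dimensional linear spaces, and this is our canonical choice. The map $\sigma:(S/I_\Lambda)(-4)\to\Omega$ is injective on every fiber, so it is injective. Every form that vanishes on $X$ annihilates $\Omega$, and hence lies in $I_\Lambda$. Thus $\Lambda\subset X$.

By \eqref{eq_thick}, $\II$ has table $\hh^{\mathsf M}(a)$. By regularity and base change, $\II(m-a)$ is globally generated locally on $T$. The same then holds for $\II^2(2m-2a)$. But $f_*\II(2m-2a)$ has rank $h_0(2m-a)=h_0(-2)=0$. So $\II^2=0$, which proves (2).

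Finally, for any $\Lambda$ as in (2), the sequences \eqref{eq_thick} identify $\Omega_4$ and $\Omega_5$ with the corresponding sheaves for $\Lambda$. So $\Lambda$ is the canonical one.
\end{proof}

\begin{theorem}\label{thm_hilb}
Let $Y$ be a nonempty quasi-projective scheme over $\ZZ$, and choose $\mathsf M$ as in Proposition \ref{prop_B}. For every $r\ge9$, there is a unirational fibration $\Fib^{\widehat\hh}_{\PP^r/\ZZ}\to Y$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem_thick} to the universal subscheme over $T=\Fib^{\widehat\hh}_{\PP^r/\ZZ}$. Since $\II^2=0$, the sheaf $\EE=\II(-a)$ is an $\OO_\Lambda$-module. Locally on $T$, choose linear coordinates on $\Lambda$ and compose $\psi_\EE$ with $B\to Y$. These morphisms glue to a morphism $\varphi:T\to Y$, because $B\to Y$ is $\GL_4$-invariant.

Let $\Lambda_0=\PP^3\subset\PP^r$ be a coordinate subspace. Its conormal bundle is $\OO(-1)^{\oplus(r-3)}$. Let $T'$ be the scheme of triples consisting of a point of $\WW$, a surjection $q:\OO(-1)^{\oplus(r-3)}\to\EE_\WW(a)$ over that point, and an element $g\in\GL_{r+1}$. Since $r-3\ge6$, Remark \ref{rem_facts}(iv) shows that $T'\to\WW$ is elementary.

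To such a triple we attach the translate by $g$ of the subscheme with ideal
$$
\Ker\big(\II_{\Lambda_0}\to\II_{\Lambda_0}/\II_{\Lambda_0}^2\xrightarrow{\,q\,}\EE_\WW(a)\big).
$$
By Lemma \ref{lem_thick}, this defines a morphism $\pi:T'\to T$, and $\varphi\pi$ is the elementary morphism $T'\to\WW\to B\to Y$. By the same lemma and Theorem \ref{thm_family}(ii), every point of $T$ with values in an Artinian local ring lifts to $T'$. We conclude by Lemma \ref{lem_criterion}.
\end{proof}

\section{Examples and smooth threefolds}\label{sec_ex}

\subsection{Examples}\label{sub_examples}

\begin{example}[The Fano plane]\label{ex_fano}
Let $\mathsf M$ be the Fano matroid, so that $n=14$. It is realizable over a field exactly when the characteristic is two. By Theorems \ref{thm_rigid} and \ref{thm_family}, the table $\hh^{\mathsf M}$ occurs on $\PP^3$ over every infinite field of characteristic two, and over no field of any other characteristic.
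\end{example}

The next three examples apply to the schemes of both Theorem \ref{thmA} and Theorem \ref{thmB}.

\begin{example}[Nonemptiness]
Let $N>1$ be an integer. The choice $Y=\Spec(\ZZ/N)$ gives a table that occurs over an infinite field exactly when $N=0$ in that field. The choice $Y=\Spec(\ZZ[1/N])$ gives one that occurs exactly when $N\neq0$. If $Y$ is the spectrum of the ring of integers of a number field $K$, the table occurs over a field $k$ of characteristic zero exactly when $K$ embeds in $k$.
\end{example}

\begin{example}[Connectedness]
Let $Y$ be a disjoint union of $N$ copies of $\Spec(\ZZ)$. The resulting fiber-full scheme is smooth and has exactly $N$ connected components over every field. If instead $Y$ is a model of a smooth projective curve of positive genus over $\mathbb Q$, the fiber-full scheme over $\mathbb C$ is smooth and irreducible, but two general points cannot be joined by a chain of rational curves.
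\end{example}

\begin{example}[Singularities]
For $Y=\Spec(\ZZ[t]/(t^2))$, the fiber-full scheme is irreducible and nonreduced at every point, over every field. Letting $Y$ vary shows that every singularity type of finite type over $\ZZ$ occurs, so fiber-full schemes satisfy Murphy's law in the sense of \cite{Va}.
\end{example}

\subsection{Smooth polarized threefolds}
We finish by realizing our bundles inside the structure sheaves of quadruple covers of $\PP^3$. The construction of such covers from pairs of conics is that of Casnati and Ekedahl \cite{CE}.

\begin{theorem}\label{thm_smooth}
Let $Y$ be a nonempty quasi-projective scheme over $\ZZ$. There is a table $\hh'$ such that, for every infinite field $k$ of characteristic different from two, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $Y(k)\ne\emptyset$.
\item There exist a projective $k$-scheme $X$ and an ample, globally generated line bundle $\mathcal L$ on $X$ with $h^i(\mathcal L^{\otimes\nu})=h'_i(\nu)$ for all $i$ and $\nu$.
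\item There is a pair as in (2) in which $X$ is a smooth, geometrically connected threefold.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\mathsf M$ as in Proposition \ref{prop_B}. By Serre duality, there is an integer $m'$ such that $\EE^\vee$ is $m'$-regular for every bundle $\EE$ with table $\hh^{\mathsf M}$. Choose $t\ge2$ such that $s=(3t-e)/2$ is an integer and $2(t-m')>s$. Define
$$
h_i'(\nu)=h^i(\PP^3,\OO(\nu))+h_i(\nu-t).
$$

(2) $\Rightarrow$ (1). We have $h^0(\mathcal L)=4$, so $\mathcal L$ defines a finite morphism $\pi:X\to\PP^3_k$. The sheaf $\pi_*\OO_X$ has table $\hh'$, and it is locally free of rank four by Remark \ref{rem_facts}(iii). Since $4$ is invertible in $k$, the trace gives a splitting $\pi_*\OO_X=\OO\oplus\EE(-t)$. Then $\EE$ has table $\hh^{\mathsf M}$, and so $Y(k)\ne\emptyset$.

(1) $\Rightarrow$ (3). There is a bundle $\EE$ over $k$ with table $\hh^{\mathsf M}$. Let $\mathcal V=\EE^\vee(t)$, so that $\det\mathcal V=\OO(2s)$. Let $\pi:\PP(\mathcal V)\to\PP^3_k$ be the bundle of rank one quotients, and set
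$$
\mathcal A=\OO_{\PP(\mathcal V)}(2)\otimes\pi^*\OO(-s).
$$
By the choice of $t$, the line bundle $\mathcal A$ is very ample and $\pi_*\mathcal A=(\Sym^2\mathcal V)(-s)$ is globally generated. By Bertini's theorem, two general sections of $\mathcal A$ cut out a smooth, geometrically connected threefold $X$.

Pairs of ternary quadratic forms with a common factor have codimension four among all pairs. Hence $X$ is finite and flat of degree four over $\PP^3_k$. The line bundle $\mathcal A^{-1}$ has no direct images, and the only nonzero direct image of $\mathcal A^{-2}$ is
$$
R^2\pi_*\mathcal A^{-2}=\mathcal V^\vee\otimes(\det\mathcal V)^{-1}\otimes\OO(2s)=\EE(-t).
$$
So the Koszul complex of $X$ gives an exact sequence $0\to\OO\to\pi_*\OO_X\to\EE(-t)\to0$, which is split by the trace. Thus $\mathcal L=\pi^*\OO(1)|_X$ has the required cohomology.

The implication (3) $\Rightarrow$ (2) is clear.
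\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} E.~Ballico and G.~Bolondi, \emph{The variety of module structures}, Arch. Math. \textbf{54} (1990).

\bibitem{BH} W.~Barth and K.~Hulek, \emph{Monads and moduli of vector bundles}, Manuscripta Math. \textbf{25} (1978).

\bibitem{Ca} D.~Cartwright, \emph{Lifting matroid divisors on tropical curves}, arXiv:1502.03759.

\bibitem{CE} G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem{C} Y.~Cid-Ruiz, \emph{Disconnected multigraded Hilbert schemes on $\PP^2\times\PP^1$}, arXiv:2608.07704.

\bibitem{CR} Y.~Cid-Ruiz and R.~Ramkumar, \emph{The fiber-full scheme}, arXiv:2108.13986.

\bibitem{CR2} Y.~Cid-Ruiz and R.~Ramkumar, \emph{A local study of the fiber-full scheme}, arXiv:2202.06652.

\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009).

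\bibitem{ES2} D.~Eisenbud and F.-O.~Schreyer, \emph{The banks of the cohomology river}, arXiv:1109.4591.

\bibitem{Er} D.~Erman, \emph{Murphy's law for Hilbert function strata in the Hilbert scheme of points}, Math. Res. Lett. \textbf{19} (2012).

\bibitem{Fu} S.~Fumasoli, \emph{Connectedness of Hilbert scheme strata defined by bounding cohomology}, arXiv:math/0509123.

\bibitem{H66} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966).

\bibitem{H77} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Ho} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964).

\bibitem{Jo} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{La} L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

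\bibitem{Mac} F.~S.~Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. (2) \textbf{26} (1927).

\bibitem{MDP} M.~Martin-Deschamps and D.~Perrin, \emph{Sur la classification des courbes gauches}, Ast\'erisque \textbf{184--185} (1990).

\bibitem{Mn} N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988.

\bibitem{Pa} S.~Payne, \emph{Moduli of toric vector bundles}, Compos. Math. \textbf{144} (2008).

\bibitem{RS} A.~Reeves and M.~Stillman, \emph{Smoothness of the lexicographic point}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\end{thebibliography}

\end{document}
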